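# Sharp Laws of Environment-Assisted Quantum Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dephasing can raise the probability that an exciton reaches a trap. We determine which curves of efficiency $\eta$ against dephasing rate $\gamma$ can occur in the Haken–Strobl model. For a uniformly excited network, the odds $\eta/(1-\eta)$ form a positive-real function of $\gamma$, and every such function is a limit of these curves. There can therefore be any number of peaks. Each peak stays above half its height over a factor of at least $7+4\sqrt3$ in $\gamma$, and none lies above the bandwidth of the Hamiltonian. Both bounds are optimal. For excitation of a single site, every continuous curve can be approximated. We also bound the error of Förster kinetics independently of size and disorder. Finally, for large binary trees with Gaussian disorder of any strength, we find a range of lifetimes in which dephasing raises the limiting efficiency from zero to one.

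---

Rebentrost *et al.* [1] and Plenio and Huelga [2] found that pure dephasing can improve energy transfer through a quantum network. In Ref. [1], simulations of the Fenna–Matthews–Olson complex gave one broad maximum of the efficiency, followed by Zeno suppression. On a disordered binary tree of 15 sites with incoherently excited leaves, the gain was 20 to 60 percentage points. The authors predicted that such environment-assisted quantum transport (ENAQT) is generic, with an optimum near the energy scales of the Hamiltonian.

Later work identified the role of dark subspaces [3], mapped the dynamics to kinetic networks [4], and derived the scaling at weak and strong noise [5]. The position and breadth of the optimum were studied by scaling arguments and simulation [6]. Analytic results exist for chains [7,8] and complete graphs [9], and noise-induced diffusion has been proved on disordered lattices [10]. Site-dependent noise has recently been optimized [11]. Curves with two maxima were found in Refs. [8,12], and Coates, Lovett and Gauger conjectured that more are possible [12]. These works do not determine which curves can occur.

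For binary trees, simulations with 31 sites show that disorder alone can raise the coherent efficiency from 6% to 34% [13]. Large trees are harder, because the infinite tree has extended states at weak disorder [14]. The closest rigorous result is due to Aizenman and Warzel [15]. They showed that Green functions on finite disordered trees decay strictly faster than flux conservation requires. Their theorem assumes an equicontinuity condition, which they verify for Cauchy disorder but not for the Gaussian disorder of Ref. [1].

Here we prove three laws for uniformly excited networks of any size and geometry. We then show that the first law describes all possible curves, up to limits. Last, we prove that the enhancement on the trees of Ref. [1] can become total as they grow. All results are analytic.

*Master equation.* We use the model of Refs. [1,16], with $\hbar=1$. The Hamiltonian on $N$ sites is $H=H_0+H_1$, where

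$$H_0=\sum_m\epsilon_m|m\rangle\langle m|,\qquad H_1=\sum_{m\ne n}V_{mn}|m\rangle\langle n|,$$

and $V_{mn}=V_{nm}$ is real. Let $W$ be the difference between the largest and smallest eigenvalues of $H$. Let $w$ be the same difference for $H_1$.

Population at site $m$ recombines at rate $2\Gamma>0$ and is trapped at rate $2\kappa_m\ge0$, with at least one $\kappa_m>0$. Coherences dephase at rate $\gamma$. Put

$$s=\gamma+2\Gamma,\qquad s_{mn}=s+\kappa_m+\kappa_n .$$

The master equation is

$$\dot\rho=-A\rho,\qquad A=S+J,\qquad JX=i[H,X].\tag{1}$$

The superoperator $S$ multiplies $X_{mm}$ by $2\Gamma+2\kappa_m$, and multiplies $X_{mn}$ by $s_{mn}$ for $m\neq n$. In the inner product $\langle X,Y\rangle=\mathrm{Tr}\,X^\dagger Y$, $S$ is positive, $J^\dagger=-J$, and $\|J\|=W$. We write $Q=dS/d\gamma$ for the projection onto off-diagonal matrices.

*Efficiency and a minimum principle.* The efficiency is $\eta=2\sum_m\kappa_m\int_0^\infty\rho_{mm}\,dt$. Taking the trace of Eq. (1) gives

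$$1-\eta=2\Gamma\,\mathrm{Tr}\,A^{-1}\rho(0).$$

Unless stated otherwise, the excitation is uniform, $\rho(0)=I/N$. Both $\eta$ and $1-\eta$ are positive linear functionals of the initial state. Hence, if $\rho(0)\le cI/N$, each is at most $c$ times its value for uniform excitation.

We work with the odds of trapping,

$$Z(\gamma)=\frac{\eta}{1-\eta}=\frac{N}{2\Gamma F}-1,\qquad F=\langle I,A^{-1}I\rangle .\tag{2}$$

Write $A^{-1}I=x+y$, with $x$ real symmetric and $y$ imaginary antisymmetric. The map $S$ preserves these two classes and $J$ exchanges them, so

$$Sx+Jy=I,\qquad Sy+Jx=0.\tag{3}$$

Thus $x=B^{-1}I$ and $F=\langle I,B^{-1}I\rangle$, where $B=S+J^\dagger S^{-1}J$ is positive. By the Cauchy–Schwarz inequality, $N^2/F$ is the minimum of $\langle X,BX\rangle$ over real symmetric $X$ of trace $N$. With $p_m=X_{mm}$, this becomes

$$2\Gamma NZ=\min_{\mathrm{Tr}X=N}\Big\{\sum_m\big[2\Gamma(p_m-1)^2+2\kappa_mp_m^2\big]+\sum_{m\ne n}\Big[s_{mn}X_{mn}^2+\frac{[H,X]_{mn}^2}{s_{mn}}\Big]\Big\}.\tag{4}$$

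This symmetrization is borrowed from the theory of convective diffusion and nonreversible Markov chains [17]. The trial matrix $X=I$ gives the ceiling

$$Z\le\frac{\sum_m\kappa_m}{\Gamma N}.\tag{5}$$

*General laws of ENAQT.* A function is called *positive real* if it is analytic with positive real part for $\mathrm{Re}\,\gamma>0$, and real for $\gamma>0$. This class comes from circuit theory [18]. Related analyticity arguments constrain effective diffusivities in fluids [19].

**Result 1 (shape).** *For every network, $Z$ is positive real. In particular, $|d\ln Z/d\ln\gamma|\le1$. If $\eta$ has a local maximum at $\gamma_*>0$, then for all $\gamma>0$*

$$Z(\gamma)\ge Z(\gamma_*)\,\frac{2\gamma\gamma_*}{\gamma^2+\gamma_*^2}.\tag{6}$$

*Proof.* For $\mathrm{Re}\,\gamma>0$ we have $\mathrm{Re}\langle X,AX\rangle\ge2\Gamma\|X\|^2$. So $u=A^{-1}I$ exists and is analytic in $\gamma$. Since $F=\langle Au,u\rangle=\mathrm{Tr}\,u$,

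$$\mathrm{Re}\,F\ge2\Gamma\|u\|^2\ge2\Gamma|F|^2/N .$$

Hence $F\ne0$ and $\mathrm{Re}(1/F)\ge2\Gamma/N$, which means $\mathrm{Re}\,Z\ge0$. The inequality is strict by the minimum principle, because $Z>0$ on the positive axis. The derivative bound is the Schwarz–Pick lemma.

Now let $Z_*=Z(\gamma_*)$ and $z=(\gamma-\gamma_*)/(\gamma+\gamma_*)$. As a function of $z$, the ratio $(Z-Z_*)/(Z+Z_*)$ maps the unit disk into itself and has a zero of order at least two at the origin. By the Schwarz lemma its modulus is at most $|z|^2$. For real $z$ this gives $Z/Z_*\ge(1-z^2)/(1+z^2)$, which is Eq. (6). ∎

Because $1/\eta=1+1/Z$, Eq. (6) also holds with $\eta$ in place of $Z$. The efficiency therefore keeps at least half its peak value for

$$2-\sqrt3\le\gamma/\gamma_*\le2+\sqrt3 ,$$

a range that spans a factor $7+4\sqrt3\approx13.9$. High peaks are flatter still. By Eq. (6), a peak of 94% stays above 90% over a full decade. Under uniform excitation, such robustness requires no tuning of the Hamiltonian.

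**Result 2 (Zeno threshold).** *Either $\eta$ does not depend on $\gamma$, or it decreases strictly whenever $\gamma+2\Gamma>W$.*

*Proof.* Differentiate $F=\langle I,B^{-1}I\rangle$ and use $y=-S^{-1}Jx$ and $Qy=y$. This gives

$$F'=-\langle x,B'x\rangle=\|y\|^2-\|Qx\|^2 .$$

The off-diagonal part of the first equation in (3) is $SQx=-QJy$, so $s\|Qx\|\le W\|y\|$. Therefore

$$F'\ge(1-W^2/s^2)\,\|y\|^2 .$$

If $y=0$ at some $\gamma$, then $x$ is diagonal and solves Eq. (3) for every $\gamma$, so $\eta$ is constant. Otherwise $F'>0$ for $s>W$, and $\eta=1-2\Gamma F/N$ decreases. ∎

The third law concerns the classical random walk with the same loss and trapping rates and with the Förster hopping rates [4]

$$k_{mn}=\frac{2V_{mn}^2\,s_{mn}}{s_{mn}^2+(\epsilon_m-\epsilon_n)^2}.\tag{7}$$

Let $\eta_{\rm F}$ and $Z_{\rm F}$ be its efficiency and odds for a uniform start.

**Result 3 (error of Förster kinetics).** *Let $\Lambda\ge1$ solve $\Lambda+\Lambda^{-1}=2+w^2/s^2$. For every network and every $\gamma\ge0$,*

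$$\Lambda^{-1}\le Z/Z_{\rm F}\le\Lambda,\qquad|\eta-\eta_{\rm F}|\le\frac{w}{4s}.\tag{8}$$

*Proof.* Let $Y=QX$. Delete the term $[H_1,Y]$ from $[H,X]$ in Eq. (4). The remaining entries are $V_{mn}(p_n-p_m)+(\epsilon_m-\epsilon_n)Y_{mn}$, so each $Y_{mn}$ can be minimized separately. The result is

$$\min_{\sum p_m=N}\Big\{\sum_m\big[2\Gamma(p_m-1)^2+2\kappa_mp_m^2\big]+\sum_{m<n}k_{mn}(p_m-p_n)^2\Big\}.\tag{9}$$

This equals $2\Gamma NZ_{\rm F}$, by the derivation of Eq. (4) with the classical rate matrix in place of $B$.

Put $a=\|S^{1/2}Y\|$ and $\beta=w/s$. Let $b$ and $\tilde b$ be $\|S^{-1/2}[H,X]\|$ before and after the deletion. The matrix $[H_1,Y]$ is antisymmetric, hence off-diagonal, and its norm is at most $w\|Y\|$. So $|b-\tilde b|\le\beta a$.

The quadratic form $a^2+(b+\beta a)^2$ has trace $2+\beta^2$ and determinant 1, so its largest eigenvalue is $\Lambda$. Thus $a^2+b^2$ and $a^2+\tilde b^2$ agree within a factor $\Lambda$ for every $X$. The other terms in Eq. (4) are nonnegative and unchanged, so the minima also agree within this factor. Finally, $\ln\Lambda=2\,\mathrm{arsinh}(\beta/2)\le\beta$ and $d\eta/d\ln Z\le1/4$. ∎

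Since $w\le2\max_m\sum_n|V_{mn}|$, the error is controlled by the local hopping strength. The site energies and the size of the network do not enter.

Result 3 also gives a guaranteed efficiency for any connected network. Suppose site 1 has trapping constant $\kappa$, and choose a spanning tree. Let $n_e$ be the number of sites that its edge $e$ separates from site 1. Let $\nabla_ep$ be the outward increment of $p$ along $e$. Then $N=Np_1+\sum_en_e\nabla_ep$, and the Cauchy–Schwarz inequality gives

$$N^2\le\Big(\frac{N^2}{2\kappa}+\sum_e\frac{n_e^2}{k_e}\Big)\Big(2\kappa p_1^2+\sum_ek_e(\nabla_ep)^2\Big).$$

Together with Eqs. (8) and (9), this yields

$$1-\eta\le\frac1Z\le\Lambda\Gamma N\Big[\frac1\kappa+2\sum_e\frac{(n_e/N)^2}{k_e}\Big].\tag{10}$$

*Transport in a dimer.* Take two sites with coupling $V$, detuning $\Delta$, and a trap $\kappa$ on one site. Here $[H_1,Y]=0$, so Eq. (9) is exact. It gives

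$$\frac1Z=\frac{2\Gamma}{\kappa}+\frac{\Gamma}{\Gamma+k_{12}}.$$

For $|\Delta|>\kappa+2\Gamma$, the peak is at $\gamma_*=|\Delta|-\kappa-2\Gamma$, while $W=\sqrt{\Delta^2+4V^2}$. The ratio $\gamma_*/W$ tends to 1 as $V,\kappa,\Gamma\to0$. So $W$ in Result 2 cannot be replaced by any smaller multiple of $W$.

*Transport in antenna networks.* We now prove a converse to Result 1. We also show that no shape law of this kind holds for arbitrary initial states.

**Result 4 (all possible curves).** *Fix an interval $0<\gamma_1\le\gamma\le\gamma_2$.*

*(a) Every positive-real function is a uniform limit on this interval of the odds $Z$ of uniformly excited networks with one trap.*

*(b) Every continuous function from this interval to $[0,1]$ is a uniform limit of the efficiencies $\eta$ of trees excited at one site, with traps on the leaves.*

*Proof.* Both parts use the weak-coupling limit. Replace $V_{mn},\Gamma,\kappa_m$ by $\sqrt\lambda\,V_{mn},\lambda\Gamma,\lambda\kappa_m$, and let $\lambda\to0$. The coherence block $QAQ$ tends to multiplication by $\gamma+i(\epsilon_m-\epsilon_n)$. The blocks that couple it to the populations are proportional to $\sqrt\lambda$. The Schur complement on the populations, divided by $\lambda$, therefore tends to the classical rate matrix with

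$$k_{mn}=\frac{2V_{mn}^2\,\gamma}{\gamma^2+(\epsilon_m-\epsilon_n)^2}.\tag{11}$$

For diagonal initial states, the efficiency converges to the classical one uniformly on the interval. It is thus enough to construct classical networks with the rates (11).

(a) By Cauer's representation [18], a positive-real function has the form

$$\int_{[0,\infty]}\frac{(1+\omega^2)\,\gamma}{\gamma^2+\omega^2}\,d\mu(\omega),$$

where $\mu$ is a finite positive measure and the kernel equals $\gamma$ at $\omega=\infty$. The kernel is continuous on $[\gamma_1,\gamma_2]\times[0,\infty]$. It therefore suffices to realize finite sums

$$f(\gamma)=\sum_{j=1}^{\ell}\frac{V_j^2\,\gamma}{\gamma^2+\omega_j^2},\qquad V_j>0.\tag{12}$$

Take a hub and a trap, both of energy zero. Join them through $\ell$ parallel bridge sites. Bridge $j$ has energy $\omega_j$ and coupling $V_j$ to each end, giving two equal rates $k_j$. Attach all remaining sites, of energy zero, to the hub as an antenna. Set $2\Gamma N=1$.

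Send the antenna couplings and $\kappa$ to infinity in Eq. (9). This forces $p=0$ on the trap and a common value $p_0$ on the hub and antenna. Then let $N\to\infty$. The minimum stays bounded, so the bridge values $p_j$ stay bounded. The constraint gives $p_0\to1$, and the term $2\Gamma\sum_m(p_m-1)^2$ vanishes. The odds tend to

$$\sum_j\min_{p_j}k_j\big[(1-p_j)^2+p_j^2\big]=\tfrac12\sum_jk_j=f(\gamma).$$

The derivative bound of Result 1 makes the functions $\ln Z$ equicontinuous, so these pointwise limits are uniform.

(b) Let $f$ be the target function. Take a tree of depth $n$, excited at its root. Each internal site has $D$ children of the same energy and $D$ children higher in energy by a fixed $\omega>0$. All couplings satisfy $V^2=1/(2D)$. A leaf reached by $j$ detuned steps is given $\kappa=\Gamma f_j/(1-f_j)$, where $f_j\in[0,1)$.

The total outward rates are $1/\gamma$ for resonant steps and $\gamma/(\gamma^2+\omega^2)$ for detuned steps. The inward rate is at most $1/(D\gamma)$. Let $D\to\infty$ and then $\Gamma\to0$. The walker now makes $n$ independent outward steps, each detuned with probability

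$$q(\gamma)=\frac{\gamma^2}{2\gamma^2+\omega^2}.$$

It is then trapped with probability $f_j$. So, uniformly on the interval,

$$\eta\to\sum_{j=0}^n\binom nj q^j(1-q)^{n-j}f_j .$$

Since $q$ is strictly increasing, $f=\tilde f\circ q$ for some continuous $\tilde f:[0,1]\to[0,1]$. Choose $f_j=(1-1/n)\tilde f(j/n)$. Bernstein's approximation theorem gives uniform convergence to $f$ as $n\to\infty$. ∎

A single term in Eq. (12) shows that Eq. (6) is sharp at every peak height. For small heights, it shows that the factor $7+4\sqrt3$ is optimal.

Next take $V_j^2=c\,\omega_j$, with $c$ large and the $\omega_j$ widely separated. Then $f(\omega_j)\ge c/2$, while $f$ is arbitrarily small at the geometric means of neighboring $\omega_j$. The efficiency can thus swing between nearly 0 and nearly 1 any number of times.

The same network settles the conjecture of Ref. [12], which concerns the steady flow from one injection site to one trap. Remove the antenna, set $\Gamma=0$, and inject at the hub. The classical mean trapping time is

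$$T=\frac{\ell+2}{2\kappa}+\frac{1+\ell/2}{f(\gamma)}.$$

With a mean reinjection delay $T_0$, the steady current is $1/(T+T_0)$. This increases with $f$, so it too can have any number of peaks. The peaks persist in the quantum model at sufficiently weak coupling.

*Transport in disordered binary trees.* Consider the tree of Ref. [1], with $g$ generations, $N=2^g-1$ sites, coupling $V$, and a trap $\kappa$ at the root, site 1. The site energies are independent centered Gaussians of variance $\delta^2$. We write $\mathbb E$ for the disorder average. By Eq. (5), the efficiency for uniform excitation can approach 1 at fixed $\kappa$ only if $N\Gamma\to0$.

**Result 5 (total enhancement).** *Fix $V,\kappa,\gamma>0$ and any $\delta\ge0$. Let $g\to\infty$ with $N\Gamma\to0$ and $\ln(N\Gamma/V)=o(g)$, for example $\Gamma=V/(gN)$. Then*

$$\mathbb E\,\eta(0)\to0,\qquad\mathbb E\,\eta(\gamma)\to1 .$$

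*This holds for the uniform mixture of all sites and for the uniform mixture of the leaves.*

*Proof.* The mixture of leaves is at most $2I/N$, so it suffices to treat uniform excitation.

We begin with the dephased case. There are $2^j$ edges ending at depth $j$, and each has $n_e/N\le2^{-j}$. Hence $\sum_e(n_e/N)^2\le1$. Also $w\le6V$ and $\mathbb E\,k_e^{-1}\le(s+\kappa+2\delta^2/s)/(2V^2)$. Equation (10) gives, for every $g$,

$$1-\mathbb E\,\eta(\gamma)\le N\Gamma\Big(2+\frac{36V^2}{s^2}\Big)\Big(\frac1\kappa+\frac{s+\kappa+2\delta^2/s}{V^2}\Big).\tag{13}$$

This tends to zero. By Eq. (5), its order $N\Gamma$ cannot be improved.

Now set $\gamma=0$. If $\delta=0$, the states that are constant on each generation form an invariant subspace of dimension $g$. Its complement never reaches the trap, so $\eta\le g/N$, as in Refs. [3,13].

For $\delta>0$, set $V=1$ and let $\varphi$ be the Gaussian density. Fix a real energy $E$. Constants below may depend on $E$ and $\delta$, but not on $g$ or $k$. We say that $X$ has *Cauchy tails* if $\mathbb P(|X|>t)\le C/t$. Finite sums preserve this property. It holds for $1/(\epsilon-\sigma)$ whenever $\epsilon$ has a bounded density and $\sigma\in\mathbb C$ is independent of $\epsilon$.

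Let $r_k$ be the Green function at energy $E$ at the root of an isolated tree of $k$ generations. With primes denoting independent copies,

$$r_1=\frac1{\epsilon-E},\qquad r_k=\frac1{\epsilon-E-r_{k-1}-r'_{k-1}}.\tag{14}$$

As in Ref. [15], we aim at a decay rate strictly above $\ln\sqrt2$. Step 1 replaces the equicontinuity assumption made there.

**Step 1: $r_k$ is a mixture of Cauchy variables.** The density of $r_1$ is $\varphi(E+1/x)/x^2$. It is at most $C/(1+x^2)$, and at least $c/x^2$ for $|x|\ge1$. The upper bound survives convolution, so it also holds for the density $\nu$ of $-E-r_1-r_1'$.

The density of $1/r_2$ is $\varphi*\nu$, which is continuous and positive. Restricting to the event $|\epsilon-E-r_1|\le1$ bounds its tails from below. Hence

$$(\varphi*\nu)(x)\ge\frac{c}{1+x^2}.$$

Let $\varphi_1$ be the function with Fourier transform $|\theta|e^{-\delta^2\theta^2/2}$. It is bounded, and two integrations by parts give $|\varphi_1(x)|\le C/(1+x^2)$. The same kind of bound then holds for $\varphi_1*\nu$. For small $\tau>0$, the function $(\varphi+\tau\varphi_1)*\nu$ is therefore nonnegative. It has integral 1 and is at most $C/(1+x^2)$. Let $\xi$ have this density. Its characteristic function is that of $1/r_2$ multiplied by $1+\tau|\theta|$.

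Let $U$ be a unit exponential variable and $\mathcal C$ a standard Cauchy variable, with $\xi,U,\mathcal C$ independent. The characteristic function of $\tau U\mathcal C$ is $1/(1+\tau|\theta|)$. Hence $1/r_2$ has the same law as $\xi+\tau U\mathcal C$.

For $\mathrm{Im}\,\zeta>0$, the Cauchy law with parameter $\zeta$ has density $\mathrm{Im}\,\zeta/(\pi|x-\zeta|^2)$. Parameters add under independent sums, and the map $x\mapsto-1/x$ sends $\zeta$ to $-1/\zeta$. So for $k\ge2$, $r_k$ is Cauchy with a random parameter $\zeta_k$, where

$$\zeta_2=\frac1{\xi-i\tau U},\qquad\zeta_k=\frac1{\epsilon-E-\zeta_{k-1}-\zeta'_{k-1}}.\tag{15}$$

Miller and Derrida used this link between real and complex recursions [20]. Here we have shown that the Gaussian leaves themselves supply a complex initial condition. Poisson's formula for $\ln|x|$ now gives

$$\mathbb E\ln|r_k|=\mathbb E\ln|\zeta_k| .$$

**Step 2: the mean decay rate.** The variables $r_k^{\pm1}$ and $\zeta_k^{\pm1}$ have Cauchy tails uniformly in $k$, so their logarithmic moments are bounded. Put $L_k=\ln\mathrm{Im}\,\zeta_k$. Then $L_2$ is integrable, and $\mathbb EL_k\le\mathbb E\ln|\zeta_k|\le C$. Equation (15) gives

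$$\mathrm{Im}\,\zeta_k=|\zeta_k|^2\,(\mathrm{Im}\,\zeta_{k-1}+\mathrm{Im}\,\zeta'_{k-1}).$$

By induction every $L_k$ is integrable. For $k\ge3$, taking logarithms yields

$$\mathbb E\ln r_k^2=\mathbb EL_k-\mathbb EL_{k-1}-\ln2-d_{k-1},\qquad d_k=\mathbb E\ln\cosh\frac{L_k-L_k'}2 .\tag{16}$$

We claim that $d_k\ge d>0$ for all $k\ge3$. Let $\sigma=E+\zeta_{k-1}+\zeta'_{k-1}$, so that $L_k=\ln\mathrm{Im}\,\sigma-2\ln|\epsilon-\sigma|$. Choose $M$, independent of $k$, with $\mathbb P(|\sigma|\le M)\ge1/2$.

Given such a $\sigma$, the values of $L_k$ on the events $|\epsilon|\le M$ and $|\epsilon|\ge5M$ are separated by at least $\ln4$. For any value of $L_k'$, we thus have $|L_k-L_k'|\ge\ln2$ throughout one of the two events. Both events have fixed positive probabilities, which proves the claim.

Let $G=(H-E)^{-1}$. Let $m$ be a site of fixed height $h$, with the leaves at height 1. Up to a sign, $G_{1m}$ is the product of the subtree Green functions along the path from $m$ to the root. These have the laws of $r_h,\dots,r_g$. Summing Eq. (16) gives

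$$\mathbb E\ln G_{1m}^2\le C_h-g(\ln2+d).\tag{17}$$

**Step 3: concentration.** Eliminate all sites off this path. Then $G_{1m}=\pm1/\det\mathcal T$, where $\mathcal T$ is tridiagonal with off-diagonal entries 1. Each diagonal entry $v_k$ is $\epsilon-E$ minus the Green functions of the attached side branches. The $v_k$ are independent, with uniformly bounded densities and Cauchy tails.

The determinant is affine in each $v_k$. The variance of $\ln|G_{1m}|$ with respect to $v_k$ alone is therefore at most $\sup_{a\in\mathbb R}\mathrm{Var}\ln|v_k-a|$. To bound this, note that $|v_k-a|/(1+|a|)\le1+|v_k|$. For $t\le1/4$ we also have

$$\mathbb P\Big(\frac{|v_k-a|}{1+|a|}<t\Big)\le C\min\Big\{t(1+|a|),\frac1{1+|a|}\Big\}\le C\sqrt t .$$

The logarithm of this ratio thus has a second moment bounded uniformly in $a$.

The Efron–Stein inequality [21] bounds the variance of a function of independent variables by the sum of its mean one-variable variances. Hence $\mathrm{Var}\ln|G_{1m}|\le Cg$. Chebyshev's inequality and Eq. (17) give

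$$\mathbb P\big(G_{1m}^2>2^{-g}e^{-gd/2}\big)=O(1/g).$$

The quantity $1/G_{mm}$ is $\epsilon_m-E$ minus at most three branch Green functions, so it has Cauchy tails. Put $R^2=\Gamma/g$, which equals $2^{-g}e^{o(g)}$ by hypothesis. For $u_m(E)=G_{1m}/G_{mm}$ we obtain

$$\mathbb P\big(|u_m(E)|>R\big)\to0\quad\text{for every real }E.\tag{18}$$

**Step 4: eigenstates.** Let $\psi_j$ be real orthonormal eigenvectors of $H$, with energies $E_j$. Call $\psi_j$ *bright* if $|\psi_j(1)|>R|\psi_j(m)|$. Let $P_m=\sum_{\rm bright}\psi_j(m)^2$. We estimate $P_m$ by the standard device of averaging over $\epsilon_m$.

Write $1/G_{mm}=\epsilon_m-\Phi(E)$. Neither $\Phi$ nor $u_m$ depends on $\epsilon_m$. A given energy can have an eigenvector with $\psi(m)\ne0$ for at most one value of $\epsilon_m$. Almost surely, then, these eigenvectors avoid the spectrum of the tree with $m$ removed. They satisfy

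$$\Phi(E_j)=\epsilon_m,\qquad\psi_j(m)^2=\frac1{\Phi'(E_j)},\qquad\frac{\psi_j(1)}{\psi_j(m)}=u_m(E_j).$$

Change variables from $\epsilon_m$ to $E$ on each branch of $\Phi$. For energies outside $[-E_0,E_0]$, use $\langle m|H^2|m\rangle\le\epsilon_m^2+3$. This gives

$$\mathbb EP_m\le\frac{\delta^2+3}{E_0^2}+\|\varphi\|_\infty\int_{-E_0}^{E_0}\mathbb P\big(|u_m(E)|>R\big)\,dE .$$

The integral tends to zero by Eq. (18) and dominated convergence. Since $E_0$ is arbitrary, $\mathbb EP_m\to0$.

**Step 5: efficiency.** For an initial vector $\chi$, the coherent efficiency $\eta[\chi]$ is a quadratic form with $0\le\eta[\chi]\le\|\chi\|^2$. Evaluate $G$ at $E+i\Gamma$. Plancherel's theorem and the resolvent identity for the trap give

$$\eta[\chi]=\frac\kappa\pi\int\frac{|\langle1|G|\chi\rangle|^2}{|1-i\kappa G_{11}|^2}\,dE\le2\kappa\int_0^\infty e^{-2\Gamma t}\,|\langle1|e^{-iHt}|\chi\rangle|^2\,dt .$$

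The inequality holds because $\mathrm{Im}\,G_{11}\ge0$.

Split $|m\rangle$ into its bright part and a remainder $\chi$. At all times,

$$|\langle1|e^{-iHt}|\chi\rangle|\le R\sum_j\psi_j(m)^2=R,$$

so $\eta[\chi]\le\kappa R^2/\Gamma=\kappa/g$. The efficiency from site $m$ is therefore at most $2P_m+2\kappa/g$. Its mean tends to zero at each fixed height. The sites above height $h$ form a fraction at most $2^{-h}$ of the tree. Averaging over $m$ and then letting $h\to\infty$ gives $\mathbb E\,\eta(0)\to0$. ∎

At these lifetimes, the gain from disorder alone seen in small trees [1,13] disappears as the tree grows. The gain from dephasing tends to its largest possible value, at every disorder strength.

*Conclusion.* For uniform excitation, the picture proposed in Ref. [1] can be made exact. The Zeno regime begins no later than the bandwidth, and every peak obeys the width bound (6). The peak need not be unique, since the possible odds curves are, up to limits, precisely the positive-real functions. For excitation of a single site, no law restricts the shape of the curve across all networks. On large disordered binary trees, dephasing can change the outcome from almost certain loss to almost certain capture.

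These statements assume Markovian pure dephasing and uniform recombination. Result 5 gives no rate of convergence for the coherent efficiency, and it does not cover a coherent superposition of the leaves. Extending the laws to baths with energy relaxation or memory remains open.

**References**

[1] P. Rebentrost, M. Mohseni, I. Kassal, S. Lloyd, and A. Aspuru-Guzik, New J. Phys. **11**, 033003 (2009); arXiv:0807.0929.

[2] M. B. Plenio and S. F. Huelga, New J. Phys. **10**, 113019 (2008).

[3] F. Caruso, A. W. Chin, A. Datta, S. F. Huelga, and M. B. Plenio, J. Chem. Phys. **131**, 105106 (2009).

[4] J. Cao and R. J. Silbey, J. Phys. Chem. A **113**, 13825 (2009); J. Wu, F. Liu, J. Ma, R. J. Silbey, and J. Cao, arXiv:1109.5769.

[5] J. Wu, R. J. Silbey, and J. Cao, Phys. Rev. Lett. **110**, 200402 (2013).

[6] S. Lloyd, M. Mohseni, A. Shabani, and H. Rabitz, arXiv:1111.4982; A. Shabani, M. Mohseni, H. Rabitz, and S. Lloyd, arXiv:1405.2623.

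[7] I. Kassal and A. Aspuru-Guzik, New J. Phys. **14**, 053041 (2012).

[8] M. Žnidarič and M. Horvat, Eur. Phys. J. B **86**, 67 (2013).

[9] S. Alterman, J. Berman, and F. W. Strauch, arXiv:2309.00164.

[10] J. Fröhlich and J. Schenker, J. Math. Phys. **57**, 023305 (2016).

[11] M. Lawrence, E. Wang, and D. Segal, arXiv:2604.23005.

[12] A. R. Coates, B. W. Lovett, and E. M. Gauger, Phys. Chem. Chem. Phys. **25**, 10103 (2023).

[13] L. Novo, M. Mohseni, and Y. Omar, arXiv:1312.6989.

[14] A. Klein, Adv. Math. **133**, 163 (1998).

[15] M. Aizenman and S. Warzel, Math. Phys. Anal. Geom. **9**, 291 (2006); arXiv:math-ph/0607021.

[16] H. Haken and G. Strobl, Z. Phys. **262**, 135 (1973).

[17] A. Fannjiang and G. Papanicolaou, SIAM J. Appl. Math. **54**, 333 (1994); A. Gaudillière and C. Landim, Probab. Theory Relat. Fields **158**, 55 (2014).

[18] O. Brune, J. Math. and Phys. **10**, 191 (1931); W. Cauer, Bull. Amer. Math. Soc. **38**, 713 (1932).

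[19] M. Avellaneda and A. J. Majda, Commun. Math. Phys. **138**, 339 (1991).

[20] J. D. Miller and B. Derrida, J. Stat. Phys. **75**, 357 (1994).

[21] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981); J. M. Steele, Ann. Statist. **14**, 753 (1986).
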